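\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacklozenge$}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}

\title{Covering without strong covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

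\begin{document}
\maketitle

\section{Introduction}

Jensen's covering lemma \cite{DJ} says that, unless $0^\sharp$ exists, every uncountable set of ordinals lies inside a constructible set of the same cardinality. Applications often call for more: one is given some operations in $V$ and wants the covering set to be closed under them. Shelah \cite[XIII]{PF}, \cite[VII]{CA}, \cite{580} studied when such closed sets can be found in an arbitrary inner model. He used them, for example, to limit the effect of adding one real on the size of the continuum (see \cite{EG} for a survey).

\begin{definition}
Let $W$ be an inner model of ZFC and let $\nu$ be regular and uncountable. Sizes are computed in $V$.
\begin{enumerate}
\item \emph{$\nu$-covering} holds between $V$ and $W$ if every set of fewer than $\nu$ ordinals is contained in a member of $W$ of size less than $\nu$.
\item \emph{Strong $\nu$-covering} holds between $V$ and $W$ if, whenever $\mathcal M\in V$ is a structure on an ordinal in a countable language, every subset of $\mathcal M$ of size less than $\nu$ is contained in some $X\prec\mathcal M$ with $X\in W$ and $|X|<\nu$.
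\end{enumerate}
\end{definition}

So $\omega_1$-covering says that the countable subsets of any ordinal which lie in $W$ form a cofinal family. Strong $\omega_1$-covering says that they form a stationary family.

There is a familiar way to separate the two. Abraham and Shelah \cite{AS} showed that after adding a Cohen real the new countable subsets of $\omega_2$ form a stationary set. Shooting a club through this set keeps covering and destroys strong covering. But it also collapses $\omega_2$, and so the real problem concerns models which compute $\nu^+$ correctly.

Suppose then that $\nu$-covering holds and $(\nu^+)^W=(\nu^+)^V$. Shelah \cite[\S2 and \S7]{580} proved that strong $\nu$-covering follows from either of these further assumptions.
\begin{itemize}
\item[(I)] $\nu^+$-covering holds.
\item[(II)] $(\nu^{++})^W=(\nu^{++})^V$, and for both $\rho=\nu^+$ and $\rho=\nu^{++}$, every ordinal of cofinality at least $\rho$ in $W$ has cofinality at least $\rho$ in $V$.
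\end{itemize}
A variant of (II) replaces the assumptions about $\nu^{++}$ by square sequences in $W$.

The purpose of \cite{580} was to weaken such assumptions as far as possible. It leaves open whether any further assumption is needed at all. Changing a cofinality does not by itself destroy strong covering: Gitik \cite{G86} gives a large cardinal cofinality $\omega_1$ without adding any $\omega$-sequences. We know of no earlier counterexample in which $\nu^+$ is computed correctly. The recent counterexample in \cite{BCGHP} concerns a different implication, Magidor's passage from $\omega_1$-covering to full covering.

We show that a further assumption is needed, and that no bounded amount of agreement between the two models will do.

\begin{quote}
\emph{If there are two strong cardinals, then there is a generic extension $V$ with the following property. For every ordinal $\mu$ there is an inner model $W$ of $V$ which has the same cardinals and cofinalities as $V$ below $\mu$, such that $\omega_1$-covering holds between $V$ and $W$ and strong $\omega_1$-covering fails.}
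\end{quote}

This is Theorem \ref{main}. Large cardinals are necessary for it (Remark \ref{necessary}).

The proof has two parts. First we build two models $M$ and $N$, each of which covers the countable sets of $V$, but by essentially different sets. The model $N$ computes $\omega_2$ correctly and $M$ does not. Then we stretch $M$ by an extender and obtain a model which looks like $N$ below $\mu$ and like $M$ higher up.

It is convenient to name the properties we need. Here $U\subseteq M\subseteq V$ and $U\subseteq N\subseteq V$ are models of ZFC, $\kappa<\chi$ are cardinals of $U$, and $e\in V$.

\medskip\noindent
(A): $M$ and $U$ have the same subsets of $\kappa$.

\medskip\noindent
(B): $\omega_1$-covering holds between $V$ and $M$.

\medskip\noindent
(C): $V$ is a generic extension of $U$ by a poset of size at most $\chi$ which preserves $\omega_1$, the function $e$ maps $\omega_1$ onto $\chi$, and $N=U[e]$.

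\medskip\noindent
(D): If $w\in M$ is an injection from $\omega$ to $\chi$, $\omega\le\delta<\omega_1$ and $e[\delta]\subseteq\ran(w)$, then the real $\{k: w(k)\in e[\delta]\}$ is not in $N$.

\medskip
The parts of the paper fit together as follows.
\[
\left.
\begin{array}{rcl}
\text{the Prikry property (\S7)}&\Longrightarrow&\text{(A)}\\
\text{the fusion lemma (\S5)}&\Longrightarrow&\text{(B), (C)}\\
\text{a symmetry argument (\S4)}&\Longrightarrow&\text{(D)}
\end{array}
\right\}
\ \overset{\S2}{\Longrightarrow}\ \text{Theorem \ref{main}.}
\]

The forcing $\PP$ of Section 3 is a variant of the diagonal extender based forcing of Gitik and Magidor \cite{GM}, in the style of \cite[\S2]{G10}. The idea of exploiting generators which look more and more alike as one goes up the levels is borrowed from Gitik's short extender forcing \cite{G96}. For basic facts about forcing and extenders we refer to \cite{Jech} and \cite{Kan}.

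As to notation, $R_\alpha$ is the collection of sets of rank less than $\alpha$, $f[X]$ is the pointwise image of $X$, and ${}^aX$ is the set of functions from $a$ to $X$. A superscript indicates the model in which a term is computed. Stronger conditions are smaller.

\section{The stretching theorem}

In this section we show that (A)--(D) suffice. Assume that they hold and that $\kappa$ is strong in $U$.

By (C) we may write $V=U[K]$, where $K$ is generic for a complete Boolean algebra $\BB\in U$ with a dense set of size at most $\chi$. Recall that $N=U[e]$ is the model $U[K\cap\DD]$, where $\DD$ is the complete subalgebra of $\BB$ generated by the truth values of the statements ``$\dot e(\xi)=\beta$''.

In $U$ let $\Lambda>\chi$ satisfy $\beth_\Lambda=\Lambda$ and $\cf(\Lambda)>\chi$. We may assume that $\BB\in R_\Lambda$. Fix a $(\kappa,\Lambda)$-extender $E\in U$ whose ultrapower map $i_0:U\to U^*$ satisfies $i_0(\kappa)\ge\Lambda$ and $R_\Lambda^U\subseteq U^*$. By (A) the measures of $E$ are still ultrafilters in $M$, so we can form $\Ult(M,E)$ using functions from $M$.

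\begin{lemma}\label{ult}
$\Ult(M,E)$ is well-founded. If $i:M\to M^*$ is the ultrapower map, with $M^*$ transitive, then $i(\kappa)\ge\Lambda$ and $R_\Lambda^{M^*}=R_\Lambda^U$.
\end{lemma}

\begin{proof}
Suppose that $M$ contains a sequence of pairs $(a_n,h_n)$ representing a decreasing sequence of ordinals of the ultrapower. Collapsing the union of the ranges of the $h_n$ to its order type, we may assume that every $h_n$ maps into $\kappa^+$. Then each $h_n$ is in $U$ by (A). So these pairs represent a decreasing sequence of ordinals in $U^*$, which is impossible.

By (A), $M$ and $U$ have the same $R_\kappa$ and the same functions from $[\kappa]^{<\omega}$ to $R_\kappa$. Hence $i(\kappa)=i_0(\kappa)$, and $M^*$ and $U^*$ agree below this rank.
\end{proof}

It follows that $\DD\in M^*$ and that $K\cap\DD$ is generic over $M^*$. Let
\[
W=M^*[K\cap\DD].
\]
This is an inner model of $V$, and $e\in W$. Since $M^*$ and $U$ contain the same functions from ordinals below $\Lambda$ into $\DD$, the models $W$ and $N$ have the same bounded subsets of $\Lambda$. In particular they have the same reals.

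\begin{theorem}\label{stretch}
$W$ and $V$ have the same cardinals and cofinalities below $\Lambda$, and $\omega_1$-covering holds between $V$ and $W$. There is a structure in $V$ on the ordinal $i(\chi)$, in a countable language, which has no countable substructure in $W$.
\end{theorem}

\begin{proof}
Let $\rho<\Lambda$ be uncountable and regular in $W$. Then $\rho$ is regular in $N$. If $\rho\le\chi$ then $\rho=\omega_1$, because $e\in N$. If $\rho>\chi$ then $\rho$ is regular in $U$, and so in $V$ by the $\chi^+$-chain condition. This proves the first assertion.

Next let $\{\xi_n:n<\omega\}\in V$ be a set of ordinals. Write $\xi_n=i(h_n)(a_n)$ with $h_n\in M$ and $a_n\in[\Lambda]^{<\omega}$. By (B) there is a countable set of functions $F\in M$ containing every $h_n$. It is countable in $M$ because $\omega_1$ is preserved, so $i(F)=i[F]$ is countable in $M^*$.

By the chain condition there is $b:\chi\to\Lambda$ in $U$ whose range contains $\bigcup_n a_n$. As $\cf^U(\Lambda)>\chi$, we have $b\in R_\Lambda^U\subseteq W$. Choose $\delta<\omega_1$ such that $B=b[e[\delta]]$ contains $\bigcup_n a_n$. The ordinals of the form $h(a)$, for $h\in i(F)$ and $a\in[B]^{<\omega}$, form a countable set in $W$ which contains every $\xi_n$. So $\omega_1$-covering holds.

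Finally consider the structure on $i(\chi)$ which has a constant for each ordinal $\le\omega$, and the following functions (with value $0$ where nothing is specified).
\begin{enumerate}
\item $(\xi,n)\mapsto$ the $n$th term of a fixed enumeration of $\xi$, for $\omega\le\xi<\omega_1$ and $n<\omega$.
\item $\xi\mapsto i(e(\xi))$, for $\xi<\omega_1$.
\item $i(\beta)\mapsto\min\{\xi:e(\xi)=\beta\}$, for $\beta<\chi$.
\end{enumerate}
Let $X$ be a countable substructure. Then $\delta=X\cap\omega_1$ is an infinite ordinal, and for $\beta<\chi$ we have
\[
i(\beta)\in X\iff\beta\in e[\delta].
\]
By (B) there is an injection $w:\omega\to\chi$ in $M$ with $e[\delta]\subseteq\ran(w)$. Now $i(w)\in W$ and $i(w)(k)=i(w(k))$, so
\[
\{k:i(w)(k)\in X\}=\{k:w(k)\in e[\delta]\}.
\]
If $X\in W$ then this real is in $W$, and hence in $N$. That contradicts (D).
\end{proof}

\section{Ranks and the Prikry forcing}

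We now start to build models satisfying (A)--(D). Work in $U$. Assume that $\kappa<\kappa_0<\kappa_1<\cdots$, and that for each $n$ we have an ultrapower embedding $j_n:U\to U_n$ with critical point $\kappa_n$, such that $U_n$ is closed under $\kappa_n$-sequences and $j_n(\kappa_n)>\beth_\omega(\kappa_n)$. Let
\[
\theta=\sup_n\kappa_n,\qquad X_n=R_{\kappa_n},\qquad Z_n=j_n(X_n).
\]
We call the members of $Z_n$ \emph{points}. Ordered pairs of points are points, and so are sequences of points of length less than $\kappa_n$. The \emph{type} of a point $z$ is the ultrafilter $\tp(z)=\{B\subseteq X_n:z\in j_n(B)\}$.

\begin{definition}
For $z,z'\in Z_n$ let $z\equiv_0z'$ mean that $\tp(z)=\tp(z')$. Let $z\equiv_{k+1}z'$ mean that $z\equiv_kz'$, that for every $u\in Z_n$ there is $u'\in Z_n$ with $(z,u)\equiv_k(z',u')$, and that the same holds with $z$ and $z'$ interchanged. The \emph{rank} $\rk(z,z')$ is the largest $k\le n$ such that $z\equiv_kz'$, or $-1$ if there is none.
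\end{definition}

\begin{lemma}\label{rank}
\leavevmode
\begin{enumerate}
\item There are distinct $z^0,z^1\in Z_n$ with $\rk(z^0,z^1)=n$.
\item For all $z^0,z^1,u\in Z_n$ there are $u^+,u^-\in Z_n$ such that the points
\[
v^0=((z^0,u),u^+),\qquad v^1=((z^1,u^-),u)
\]
satisfy $\rk(v^0,v^1)\ge\rk(z^0,z^1)-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $\equiv_k$ is an equivalence relation with at most $\beth_{k+2}(\kappa_n)$ classes. Since $|Z_n|\ge\beth_\omega(\kappa_n)$, the first claim follows.

For the second let $k=\rk(z^0,z^1)$. If $k<2$ then any choice works. Otherwise choose $u^-$ with $(z^0,u)\equiv_{k-1}(z^1,u^-)$, and then choose $u^+$ with $((z^0,u),u^+)\equiv_{k-2}((z^1,u^-),u)$.
\end{proof}

Notice that $v^0$ and $v^1$ both contain $u$, but in different places. This is the mechanism behind the whole construction.

Let $I_n=Z_n\times\theta^+$. The members of $I_n$ are \emph{indices}, and the point of the index $\alpha=(z,\xi)$ is $\pi(\alpha)=z$. The rank of a pair of indices is the rank of their points. For $a\subseteq I_n$ with $|a|<\kappa_n$ let
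\[
E_n(a)=\bigl\{A\subseteq{}^aX_n:\{(j_n(\alpha),\pi(\alpha)):\alpha\in a\}\in j_n(A)\bigr\}.
\]
This is a $\kappa_n$-complete ultrafilter on a set of size at most $\kappa_n$. If $a\subseteq a'$ then restriction projects $E_n(a')$ to $E_n(a)$. For $\alpha\in a$, the map $x\mapsto x(\alpha)$ projects $E_n(a)$ to $\tp(\pi(\alpha))$.

Fix a cardinal $\chi$ such that $\chi^\theta=\chi$ and $\chi\ge|I_n|$ for all $n$.

\begin{definition}
A condition $p\in\PP^+$ consists of
\begin{enumerate}
\item a \emph{length} $\ell(p)<\omega$ and a sequence $s^p\in{}^{\ell(p)}2$;
\item for every $n$, a partial function $f_n^p$ from $I_n$ to $X_n$ of size at most $\theta$;
\item for every $n\ge\ell(p)$, a set $a_n^p\subseteq I_n\setminus\dom(f_n^p)$ of size less than $\kappa_n$, and a set $A_n^p\in E_n(a_n^p)$.
\end{enumerate}
We let $p'\le p$ if $s^{p'}\supseteq s^p$, $f_n^{p'}\supseteq f_n^p$ for all $n$, and
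\begin{itemize}
\item for $\ell(p)\le n<\ell(p')$, $a_n^p\subseteq\dom(f_n^{p'})$ and $f_n^{p'}\res a_n^p\in A_n^p$;
\item for $n\ge\ell(p')$, $a_n^{p'}\supseteq a_n^p$ and $x\res a_n^p\in A_n^p$ for every $x\in A_n^{p'}$.
\end{itemize}
If also $\ell(p')=\ell(p)$ we write $p'\le^*p$. The poset $\PP$ is defined in the same way, omitting the sequences $s^p$.
\end{definition}

Clearly $|\PP^+|\le\chi$, and $\PP^+$ is dense in the product of $\PP$ with Cohen forcing. A generic $G\subseteq\PP^+$ gives total functions $g_n=\bigcup_{p\in G}f_n^p$ from $I_n$ to $X_n$, and a real $r=\bigcup_{p\in G}s^p$. Let $M$ be the corresponding extension of $U$ by $\PP$. Then $\langle g_n:n<\omega\rangle\in M$, the real $r$ is Cohen over $M$, and $U[G]=M[r]$.

By Theorem \ref{prikry} in the Appendix, $\PP$ adds no bounded subsets of $\theta$. So (A) holds, $M$ and $U$ have the same reals, and $\omega_1$ is preserved in $U[G]$.

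For $m\ge\ell(p)$, an \emph{$m$-stem for $p$} is a sequence $c=\langle(x_n,\varepsilon_n):\ell(p)\le n<m\rangle$ with $x_n\in{}^{a_n^p}X_n$ and $\varepsilon_n\in2$. We let $p\cat c$ be the condition of length $m$ obtained from $p$ by adding each $x_n$ to $f_n^p$ and appending the $\varepsilon_n$ to $s^p$. We do not require that $x_n\in A_n^p$; if this holds for each $n$ then $p\cat c\le p$.

Every $p'\le p$ of length $m$ satisfies $p'\le^*p\cat c$ for one such stem $c$ with all $x_n\in A_n^p$. If $p\in G$, the \emph{true} $m$-stem for $p$ is $c=\langle(g_n\res a_n^p,r(n)):\ell(p)\le n<m\rangle$, and for this stem $p\cat c\in G$.

\begin{lemma}\label{pure}
\leavevmode
\begin{enumerate}
\item Let $\langle p_\xi:\xi<\zeta\rangle$ be $\le^*$-decreasing, where $\zeta<\theta$. Suppose that for each $n\ge\ell(p_0)$, either $\zeta<\kappa_n$ or the pair $(a_n^{p_\xi},A_n^{p_\xi})$ does not depend on $\xi$. Then the sequence has a $\le^*$-lower bound, its \emph{limit}. At any level where that pair is eventually constant, the limit has the eventual value.
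\item If $c$ is an $m$-stem for $p$ and $p'\le^*p\cat c$, then there is $p''\le^*p$ such that $p''\cat c=p'$ and $(a_n^{p''},A_n^{p''})=(a_n^p,A_n^p)$ for $\ell(p)\le n<m$.
\end{enumerate}
The same holds for $\PP$.
\end{lemma}

\begin{proof}
For the first claim take the unions of the $f_n^{p_\xi}$ and of the $a_n^{p_\xi}$, and let $A_n$ consist of those $x$ with $x\res a_n^{p_\xi}\in A_n^{p_\xi}$ for all $\xi$. For the second, delete $x_n$ from $f_n^{p'}$ and restore $(a_n^p,A_n^p)$ for $\ell(p)\le n<m$, and cut $s^{p'}$ back to $s^p$.
\end{proof}

We will also need to change a generic at finitely many levels. Let $p\in G$, let $c$ be any $m$-stem for $p$, and let $c_0$ be the true one. Overwriting the values given by $c_0$ with those given by $c$ is an isomorphism, lying in $U$, from the cone below $p\cat c_0$ to the cone below $p\cat c$. So it carries $G$ to a generic filter $G'$ with
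\[
p\cat c\in G'\quad\text{and}\quad U[G']=U[G].
\]
We call $G'$ the \emph{modification} of $G$ by $c$. The isomorphism changes nothing at levels $n\ge m$.

\section{How to hide a real}

We will collapse $\chi$ to $\omega_1$ over $U[G]$, using only conditions of a special kind. Each condition is computed from a sequence whose $n$th term is one of two values of $g_n$. The bit $r(n)$ decides which value is used, but the value itself will often not reveal that bit.

Let $\Sigma_m$ be the set of sequences $\sigma=\langle\sigma(n):m\le n<l\rangle$ with $m\le l<\omega$ and $\sigma(n)\in X_n$. We call $l$ the \emph{level} of $\sigma$.

\begin{definition}
A \emph{scheme at $m$} is a pair $t=(\tau,\Phi)\in U$ of functions on $\Sigma_m$ such that, for $\sigma$ of level $l$,
\begin{enumerate}
\item $\tau(\sigma)=(\tau^0(\sigma),\tau^1(\sigma))$ is a pair of indices from $I_l$;
\item $\Phi(\sigma)$ is a countable subset of $\omega_1\times\chi$.
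\end{enumerate}
A condition $p$ \emph{supports} $t$ if $\tau^0(\sigma),\tau^1(\sigma)\in a_l^p$ whenever $\sigma$ has level $l\ge\ell(p)$.
\end{definition}

If $p$ supports $t$ then so does every extension of $p$. There are at most $\chi^\theta=\chi$ schemes.

\begin{definition}
Let $G\subseteq\PP^+$ be generic and let $t=(\tau,\Phi)$ be a scheme at $m$. The \emph{run} $y=\langle y_n:m\le n<\omega\rangle$ and the \emph{output} of $t$ are defined by
\[
y_n=g_n\bigl(\tau^{r(n)}(y\res n)\bigr),\qquad \out(t)=\bigcup_{n\ge m}\Phi(y\res n).
\]
The scheme is \emph{valid} if
\begin{enumerate}
\item some member of $G$ supports $t$;
\item the ranks of the pairs $\tau(y\res n)$ are unbounded in $\omega$;
\item $\out(t)$ is a function from a countable ordinal to $\chi$.
\end{enumerate}
Let $\QQ\in U[G]$ be the set of outputs of valid schemes, ordered by reverse inclusion.
\end{definition}

If $\sigma\in\Sigma_m$ has level $l$, the \emph{residue} $t/\sigma$ is the scheme $(\tau',\Phi')$ at $l$ given by
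\[
\tau'(\sigma')=\tau(\sigma\cat\sigma'),\qquad
\Phi'(\sigma')=\Phi(\sigma\cat\sigma')\cup\bigcup_{m\le n\le l}\Phi(\sigma\res n).
\]
Any condition supporting $t$ supports $t/\sigma$.

\begin{lemma}\label{basic}
Let $G\subseteq\PP^+$ be generic.
\begin{enumerate}
\item If $\sigma$ is an initial segment of the run of $t$, then the run of $t/\sigma$ is the rest of that run. The two schemes have the same output, and one is valid if and only if the other is.
\item Let $G'$ be a modification of $G$ by an $m$-stem. For schemes at levels $\ge m$, run, output and validity are the same in $G$ and $G'$. The two generics define the same poset $\QQ$.
\item Let $p\in G$ and $n\ge\ell(p)$. Given finitely many schemes at levels $\le n$, there is $p'\in G$ below $p$, of length exactly $n$, which decides their runs below $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim, and the first half of the second, are immediate from the definitions. By the first claim every member of $\QQ$ is the output of a valid scheme at a level $\ge m$, so $\QQ$ is unchanged.

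For the third, extend $p$ by the true $n$-stem. Then add to the functions $f_i$, for $i<n$, the finitely many values of $g_i$ which the runs consult. The result lies above a member of $G$, so it is in $G$.
\end{proof}

We now specify a starting condition. By Lemma \ref{rank} choose $\alpha_n^0,\alpha_n^1\in I_n$ whose points are distinct and of rank $n$. Let $p^{\rm in}$ be the condition of length $0$ with
\[
f_n=\emptyset,\qquad a_n=\{\alpha_n^0,\alpha_n^1\},\qquad A_n=\{x:x(\alpha_n^0)\ne x(\alpha_n^1)\}.
\]
From now on assume that $p^{\rm in}\in G$. Fix a bijection $\code:R_\theta\to\theta$ in $U$. Consider the scheme at $0$ which assigns to $\sigma$ of level $l$ the pair $(\alpha_l^0,\alpha_l^1)$ and the set $\{(n,\code(\sigma(n))):n<l\}$. It is valid, and its output is
\[
q^{\rm in}=\bigl\langle\code\bigl(g_n(\alpha_n^{r(n)})\bigr):n<\omega\bigr\rangle .
\]

Let $H\subseteq\QQ$ be generic over $U[G]$ with $q^{\rm in}\in H$, and put
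\[
V=U[G][H],\qquad e=\bigcup H,\qquad N=U[e].
\]
Any condition in $\QQ$ can be lengthened by any countable sequence from $U$ of ordinals below $\chi$, simply by enlarging $\Phi(\emptyset)$. So $e$ maps $\omega_1^U$ onto $\chi$.

\begin{lemma}\label{flip}
Let $t$ be valid and let $p\in G$. There is a modification $G'$ of $G$ such that $p\in G'$, the real $r'$ given by $G'$ differs from $r$, and $t$ has the same output in $G$ and $G'$.
\end{lemma}

\begin{proof}
Let $t=(\tau,\Phi)$ be a scheme at $m$ with run $y$. Extending $p$ within $G$, assume that $p$ supports $t$ and $\ell(p)\ge m$. For $n\ge\ell(p)$ let $A'_n$ be the set of $x\in A_n^p$ with this property: whenever $\alpha,\beta\in a_n^p$ have points of the same type, there is $x'\in A_n^p$ with $x'(\beta)=x(\alpha)$.

For each such pair, the set $\{x'(\beta):x'\in A_n^p\}$ belongs to $\tp(\pi(\beta))=\tp(\pi(\alpha))$, so it contains $x(\alpha)$ for almost all $x$. There are fewer than $\kappa_n$ pairs, and so $A'_n\in E_n(a_n^p)$. Any extension of $p$ can be strengthened by shrinking all its measure one sets so that they project into the sets $A_n'$. Hence by genericity $g_n\res a_n^p\in A'_n$ for all large $n$.

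Since $t$ is valid, we can choose such an $n$ for which $(\alpha^0,\alpha^1)=\tau(y\res n)$ has rank at least $0$. Let $\varepsilon=r(n)$, and find $x'\in A_n^p$ with
\[
x'(\alpha^{1-\varepsilon})=g_n(\alpha^\varepsilon)=y_n.
\]
Take the true $(n+1)$-stem for $p$ and replace its last entry by $(x',1-\varepsilon)$. Call the result $c$, and let $G'$ be the modification of $G$ by $c$. Then $p\cat c\le p$, so $p\in G'$. We have $r'(n)\ne r(n)$, and the run of $t$ is unchanged.
\end{proof}

\begin{lemma}\label{hide}
$r\notin N$.
\end{lemma}

\begin{proof}
Let $\DD$ be the algebra generated by the truth values of the statements ``$\dot e(\xi)=\beta$'', as in Section 2. Every element of $\DD$ is the truth value of an infinitary Boolean combination, formed in $U$, of these statements. So if $r\in N$, there is a sequence $\langle\varphi_n:n<\omega\rangle\in U$ of such combinations for which
\[
\forall n\ \bigl(r(n)=1\iff e\text{ satisfies }\varphi_n\bigr).\tag{$*$}
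\]
Some $q\in H$ forces $(*)$ over $U[G]$. Let $q=\out(t)$ with $t$ valid, and let $p\in G$ force that $\out(t)$ is a condition in $\dot\QQ$ which forces $(*)$.

Take $G'$ as in Lemma \ref{flip}. It gives the same model $U[G]$, the same poset $\QQ$ and the same condition $q$, and it contains $p$. So $q$ forces $(*)$ both for $r$ and for $r'$. This is absurd because $r\ne r'$.
\end{proof}

\begin{theorem}\label{D}
(D) holds.
\end{theorem}

\begin{proof}
Let $w$ and $\delta$ be as in (D), and suppose that $S=\{k:w(k)\in e[\delta]\}$ is in $N$. The two sets
\[
O=\{(k,k'):w(k)<w(k')\},\qquad Y=\{(n,k):w(k)=\code(g_n(\alpha_n^0))\}
\]
are subsets of $\omega\times\omega$ lying in $M$, so they lie in $U$. The map $w\res S$ is the unique isomorphism from the well-ordering $(S,O)$ onto $e[\delta]$, and therefore it is in $N$.

For each $n$ let $k_n$ be the member of $S$ with $w(k_n)=e(n)=q^{\rm in}(n)$. Then $\langle k_n:n<\omega\rangle\in N$. Since $g_n(\alpha_n^0)\ne g_n(\alpha_n^1)$, we have $r(n)=0$ if and only if $(n,k_n)\in Y$. So $r\in N$, contradicting Lemma \ref{hide}.
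\end{proof}

\section{The fusion lemma}

It remains to show that $\QQ$ adds no $\omega$-sequences. We cannot just meet countably many dense sets one after another. The choices would depend on $r$ and the $g_n$, and their union need not be the output of a valid scheme.

Instead we make all the choices depend on the run of one new scheme. By Lemma \ref{rank}, the $n$th term of this run can narrow down the relevant information at level $n$ to two possibilities, at a cost of $2$ in rank. We then serve all the finitely many possibilities in turn.

\begin{theorem}\label{fusion}
In $U[G]$, the intersection of countably many dense open subsets of $\QQ$ is dense.
\end{theorem}

\begin{proof}
Work in $U$. Let $p$ force that $\dot q\in\dot\QQ$ and that $\dot D_k$ is dense open in $\dot\QQ$ for each $k<\omega$. We will find $p^*\le p$ forcing that some extension of $\dot q$ lies in every $\dot D_k$.

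By Lemma \ref{basic} we may extend $p$ and assume the following. There are a scheme $t_0$ at $\ell=\ell(p)$, supported by $p$, and an ordinal $\eta_0<\omega_1$, such that $p$ forces that $t_0$ is valid and that $\out(t_0)=\dot q$ has domain $\eta_0$.

For each $\eta<\omega_1$ fix finite sets $F(\eta,0)\subseteq F(\eta,1)\subseteq\cdots$ with union $\eta$. We refer to the members of $\Sigma_\ell$ as \emph{nodes}. There are fewer than $\kappa_n$ nodes of level $n$.

\medskip\noindent\textbf{The construction.}
There is a stage for each $n\ge\ell$. We build a $\le^*$-decreasing sequence of conditions starting from $p$, and call the latest one \emph{current}. At the start of stage $n$ the following will be true.
\begin{itemize}
\item Each node $\sigma$ of level $n$ \emph{holds} a scheme at $n$ which the current condition supports. It also has a finite set $L_\sigma\subseteq\omega_1$ and a counter $k_\sigma<\omega$, and it is either \emph{awake} or \emph{asleep}.
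\item For $\ell\le i<n$, the pair $(a_i,A_i)$ of the current condition is \emph{frozen}, meaning that no later stage changes it. We have fixed an enumeration of $a_i$ in order type less than $\kappa_i$. For $x\in{}^{a_i}X_i$, we write $\widehat x\in X_i$ for the sequence of values of $x$ in this enumeration.
\end{itemize}
Initially the empty node is awake and holds $t_0$, with $L_\emptyset=\{\eta_0\}$ and $k_\emptyset=0$.

An $n$-stem $c=\langle(x_i,\varepsilon_i):\ell\le i<n\rangle$ for the current condition is a \emph{candidate} for a node $\sigma$ of level $n$ if, for each $i$, $\sigma(i)$ has the form $((w,d^0),d^1)$ with $d^{\varepsilon_i}=\widehat{x_i}$. A node has at most $2^{n-\ell}$ candidates. Stage $n$ has three parts.

\smallskip\noindent\emph{Part 1.}
List the triples $(\sigma,c,k)$, where $\sigma$ is an awake node of level $n$, $c$ is a candidate for $\sigma$, and $k\le n$. The list can be taken of length less than $\kappa_n$. We go through it, taking limits by Lemma \ref{pure}(1).

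At the step $(\sigma,c,k)$, let $\bar p$ be the current condition and let $t$ be the scheme now held by $\sigma$. Ask whether there are $p'\le^*\bar p\cat c$, a scheme $t'$ at $n$ supported by $p'$, and $\eta<\omega_1$, such that
\[
p'\Vdash\text{``$t'$ is valid, }\ \out(t)\subseteq\out(t')\in\dot D_k\ \text{ and }\dom(\out(t'))=\eta\text{''}.\tag{$\dagger$}
\]
If not, do nothing. If so, choose such objects, and let the new current condition be the $p''\le^*\bar p$ with $p''\cat c=p'$ given by Lemma \ref{pure}(2). The node $\sigma$ now holds $t'$ in place of $t$, and we add $\eta$ to $L_\sigma$.

Each node takes part in only finitely many steps. Let $t_\sigma=(\tau_\sigma,\Phi_\sigma)$ be the scheme it holds at the end of Part 1.

\smallskip\noindent\emph{Part 2.}
Freeze the pair $(a_n,A_n)$ of the current condition and enumerate $a_n$. Let $u\in Z_n$ be the sequence of the points of the members of $a_n$, in this enumeration. For $\sigma$ of level $n$ let $(\gamma_\sigma^0,\gamma_\sigma^1)=\tau_\sigma(\emptyset)$. Both indices are in $a_n$, because $t_\sigma$ is supported. By Lemma \ref{rank} choose points
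\[
v_\sigma^0=\bigl((\pi(\gamma_\sigma^0),u),u_\sigma^+\bigr),\qquad
v_\sigma^1=\bigl((\pi(\gamma_\sigma^1),u_\sigma^-),u\bigr)
\]
with $\rk(v_\sigma^0,v_\sigma^1)\ge\rk(\gamma_\sigma^0,\gamma_\sigma^1)-2$.

\smallskip\noindent\emph{Part 3.}
Call $\sigma$ \emph{ripe} if
\[
\rk(v_\sigma^0,v_\sigma^1)\ge k_\sigma
\quad\text{and}\quad
F(\eta,k_\sigma)\subseteq\dom(\Phi_\sigma(\emptyset))\ \text{ for all }\eta\in L_\sigma .
\]
For $z=((w,d^0),d^1)\in X_n$, hand the scheme $t_\sigma/\langle w\rangle$ and the set $L_\sigma$ to the node $\sigma\cat\langle z\rangle$. If $z$ is not of this form, do the same with $w=\emptyset$. If $\sigma$ is ripe, its immediate successors are awake and have counter $k_\sigma+1$. Otherwise they are asleep and have counter $k_\sigma$. This ends stage $n$.

\medskip\noindent\textbf{The condition $p^*$ and the scheme $t^*$.}
Let $p^\infty$ be the limit of the conditions reached at the ends of the stages. For each node $\sigma$, of level $n$ say, choose indices $\beta_\sigma^0,\beta_\sigma^1\in I_n$ with points $v_\sigma^0,v_\sigma^1$, lying outside $a_n\cup\dom(f_n^{p^\infty})$. This is possible because each point has $\theta^+$ indices.

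Let $a_n^*$ be $a_n$ together with these new indices, so that $|a_n^*|<\kappa_n$. Let $A_n^*$ be the set of $x\in{}^{a_n^*}X_n$ such that $x\res a_n\in A_n$ and, for every node $\sigma$ of level $n$, the values of $x$ at the new indices have the forms
\[
x(\beta_\sigma^0)=\bigl((x(\gamma_\sigma^0),\widehat{x\res a_n}),\ \cdot\ \bigr),\qquad
x(\beta_\sigma^1)=\bigl((x(\gamma_\sigma^1),\ \cdot\ ),\widehat{x\res a_n}\bigr).
\]
By the choice of the points $v_\sigma^\varepsilon$ and $\kappa_n$-completeness, $A_n^*\in E_n(a_n^*)$.

Let $p^*\le^*p^\infty$ be obtained by replacing each $(a_n,A_n)$ with $(a_n^*,A_n^*)$. It supports the scheme $t^*=(\tau^*,\Phi^*)$ at $\ell$ defined by
\[
\tau^*(\sigma)=(\beta_\sigma^0,\beta_\sigma^1),\qquad\Phi^*(\sigma)=\Phi_\sigma(\emptyset).
\]

\medskip\noindent\textbf{Verification.}
Let $G$ be any generic filter containing $p^*$, and let $y$ be the run of $t^*$. By the definition of $A_n^*$, each $y_n$ has the form $((w,d^0),d^1)$, where
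\[
w=g_n\bigl(\gamma_{y\res n}^{r(n)}\bigr)\quad\text{and}\quad d^{r(n)}=\widehat{g_n\res a_n}.
\]
Two facts follow.
\begin{itemize}
\item[(a)] The stem $\langle(g_i\res a_i,r(i)):\ell\le i<n\rangle$ is a candidate for $y\res n$.
\item[(b)] The scheme handed to $y\res(n+1)$ is the residue of $t_{y\res n}$ by the first term of its own run.
\end{itemize}
The schemes held by the nodes $y\res n$, in the order in which they are held, form an $\omega$-sequence. We call it the \emph{history}.

\smallskip\noindent\emph{Claim 1. The schemes in the history are valid and their outputs increase. The domains of these outputs are exactly the members of $\bigcup_nL_{y\res n}$.}

The first scheme $t_0$ is valid, and its output has domain $\eta_0$. By (b) and Lemma \ref{basic}(1), handing a scheme on preserves its validity and its output.

Suppose that $t$ is replaced by $t'$ at a step $(y\res n,c,k)$, with new current condition $p''$. Then $p^*\le p''$, so $p''\in G$. The modification $G'$ of $G$ by $c$ contains $p''\cat c$. By $(\dagger)$, in the sense of $G'$ the scheme $t'$ is valid, and $\out(t')$ extends $\out(t)$ and has domain $\eta$. Both are schemes at $n$, so by Lemma \ref{basic}(2) the same is true in the sense of $G$. Claim 1 follows by induction along the history.

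\smallskip
Let $q^*$ be the union of the outputs in the history. It is a function from a countable ordinal to $\chi$, and it extends $\dot q^G$.

\smallskip\noindent\emph{Claim 2. Infinitely many of the nodes $y\res n$ are ripe. The scheme $t^*$ is valid and $\out(t^*)=q^*$.}

Suppose that only finitely many are ripe. Then from some level on the nodes $y\res n$ are asleep, and they all have the same counter $k$ and the same set $L$. By (b), the schemes $t_{y\res n}$ are then the residues of a single valid scheme $t$ along its run.

The sets $\Phi_{y\res n}(\emptyset)$ therefore increase to $\out(t)$, whose domain includes every $\eta\in L$ by Claim 1. So the second requirement for ripeness holds for all large $n$. Since $t$ is valid, $\rk(\gamma_{y\res n}^0,\gamma_{y\res n}^1)\ge k+2$ for infinitely many $n$, and at those levels the first requirement holds. This is a contradiction.

It follows that the counters along $y$ tend to infinity. Looking at the ripe nodes, we see that the ranks of the pairs $\tau^*(y\res n)$ are unbounded.

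We have $\out(t^*)\subseteq q^*$, because $\Phi^*(y\res n)\subseteq\out(t_{y\res n})$. Conversely let $\xi\in\dom(q^*)$. By Claim 1 there is $\eta$ such that $\eta\in L_{y\res n}$ and $\xi\in F(\eta,k_{y\res n})$ for all large $n$. Taking $y\res n$ ripe gives $\xi\in\dom(\Phi^*(y\res n))$. So $\out(t^*)=q^*$, and Claim 2 is proved. In particular $q^*\in\QQ$.

\smallskip\noindent\emph{Claim 3. $q^*\in\dot D_k^G$ for every $k$.}

By density there is a valid scheme $\tilde t$ with $q^*\subseteq\out(\tilde t)\in\dot D_k^G$. Let $\eta$ be the domain of its output. Choose $\tilde p\in G$ below $p^*$ which supports $\tilde t$ and forces
\[
\text{``$\tilde t$ is valid, }\ \out(t^*)\subseteq\out(\tilde t)\in\dot D_k\ \text{ and }\dom(\out(\tilde t))=\eta\text{''}.
\]
By Claim 2 there is $n$ such that $\sigma=y\res n$ is awake, with $n$ greater than $k$, $\ell(\tilde p)$ and the level at which $\tilde t$ starts. By Lemma \ref{basic}(3), let $p'\in G$ be an extension of $\tilde p$ of length $n$ which decides the runs of $t^*$ and $\tilde t$ below $n$. Let $t'$ be the residue of $\tilde t$ by its run below $n$.

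Let $c$ be the candidate for $\sigma$ given by (a). Consider the step $(\sigma,c,k)$ of the construction. Let $\bar p$ be the condition that was current, and $t$ the scheme that $\sigma$ held, when this step began. Since $p'\le p^*\le\bar p$ and $c$ is the true $n$-stem for $\bar p$, we have $p'\le^*\bar p\cat c$.

Now $p'$ forces that the run of $t^*$ passes through $\sigma$, and hence that $t$ is in the history. Claims 1 and 2 hold for every generic containing $p^*$, so $p'$ forces
\[
\out(t)\subseteq\out(t^*)\subseteq\out(\tilde t)=\out(t').
\]
Thus $p'$, $t'$ and $\eta$ satisfy $(\dagger)$, and the question asked at this step had a positive answer.

The construction therefore chose a condition $p''$ and gave $\sigma$ a scheme $t''$ such that $p''\cat c$ forces $\out(t'')\in\dot D_k$. Here $p''\in G$ and $c$ is its true $n$-stem, so $p''\cat c\in G$ and $\out(t'')\in\dot D_k^G$. Finally $t''$ is in the history, so $q^*$ extends $\out(t'')$. As $\dot D_k^G$ is open, Claim 3 follows, and with it the theorem.
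\end{proof}

\begin{corollary}\label{BC}
(B) and (C) hold.
\end{corollary}

\begin{proof}
By Theorem \ref{fusion}, every countable set of ordinals in $V$ lies in $U[G]=M[r]$. This is a ccc extension of $M$, so (B) holds and $\omega_1$ is preserved. The conditions of the form $(p,\out(t))$ are dense in $\PP^+*\dot\QQ$, and there are at most $\chi$ of them. We saw in Section 4 that $e$ maps $\omega_1$ onto $\chi$.
\end{proof}

\section{Conclusion}

We now put the pieces together.

\begin{theorem}\label{main}
Let $U$ be a model of ZFC with two strong cardinals. Then $U$ has a generic extension $V$ such that, for every ordinal $\mu$, there is an inner model $W$ of $V$ with the following properties.
\begin{enumerate}
\item $W$ and $V$ have the same cardinals and cofinalities below $\mu$.
\item $\omega_1$-covering holds between $V$ and $W$.
\item For some ordinal $\lambda$, the set $[\lambda]^{\aleph_0}\cap W$ is nonstationary in $V$. In particular strong $\omega_1$-covering fails between $V$ and $W$.
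\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa<\kappa'$ be strong in $U$. Being $(\nu+\omega+1)$-strong is a $\Sigma_2$ property of $\nu$ which holds of $\kappa'$, and strong cardinals reflect $\Sigma_2$ statements \cite[\S26]{Kan}. So unboundedly many $\nu<\kappa'$ have this property. For such a $\nu$, the ultrapower by a witnessing extender with support $R_{\nu+\omega+1}$ is closed under $\nu$-sequences, and the ultrapower map moves $\nu$ above $\beth_\omega(\nu)$. We may therefore choose $\kappa_n$ and $j_n$ as in Section 3.

Build $M$, $N$, $V$ and $e$ as in Sections 3 and 4. Then (A) holds by Theorem \ref{prikry}, (B) and (C) hold by Corollary \ref{BC}, and (D) holds by Theorem \ref{D}. Given $\mu$, apply Theorem \ref{stretch} with $\Lambda>\mu$, and let $\lambda=i(\chi)$.
\end{proof}

Taking $\mu>\omega_3^V$, we obtain the promised answer.

\begin{corollary}
Relative to two strong cardinals, it is consistent that $\omega_1$-covering holds between $V$ and an inner model which computes $\omega_1$, $\omega_2$ and $\omega_3$ correctly, while strong $\omega_1$-covering fails. So in Shelah's theorems neither assumption (I) nor the assumption on cofinalities in (II) can be omitted.
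\end{corollary}

\begin{remark}\label{necessary}
Some large cardinal hypothesis is needed. If $0^\sharp$ does not exist then $\omega_2$-covering holds between $V$ and $L$, hence between $V$ and every inner model, and (I) applies.
\end{remark}

\begin{remark}
One can see directly where (II) fails. The embedding $i$ is continuous at each $\kappa_n$, and $\kappa_n$ has cofinality $\omega_1$ in $V$ by (B) and (C). So the ordinals $i(\kappa_n)$ are regular cardinals of $W$ above $\Lambda$ whose cofinality in $V$ is $\omega_1$.
\end{remark}

\begin{remark}
The construction also shows that two models with $\omega_1$-covering need not share a cofinal family of countable sets. Both $M$ and $N$ have $\omega_1$-covering, by (B) and (C). Suppose that $T\in M\cap N$ were a countably infinite subset of $\chi$ containing $e[\omega]$. An injective enumeration $w\in M$ of $T$ would lie in $N$, since the ordering it induces on $\omega$ is in $U$. This contradicts (D).
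\end{remark}

Our argument does not decide whether there is a counterexample in which all cardinals are preserved, one in which $V$ is a set generic extension of $W$, or one for $\nu>\omega_1$.

\section{Appendix on the Prikry property}

We prove here the fact about $\PP$ which was quoted in Section 3. The argument is the standard one for forcings of this kind; compare \cite[\S2]{G10}. Stems for $\PP$ are defined as for $\PP^+$, without the bits $\varepsilon_n$.

\begin{lemma}\label{decide}
For every $p\in\PP$ and every sentence $\varphi$ of the forcing language, there is $p^*\le^*p$ which decides $\varphi$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(p)$. We build a $\le^*$-decreasing sequence in stages $n\ge\ell$. At stage $n$ we go through all the $n$-stems $c$ for the current condition, of which there are fewer than $\kappa_n$. If $\bar p$ is current and some $p'\le^*\bar p\cat c$ decides $\varphi$, we pass to the condition $p''$ given by Lemma \ref{pure}(2). At limit steps we use Lemma \ref{pure}(1). Stage $n$ does not change the pairs $(a_i,A_i)$ for $i<n$.

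Let $p^\infty$ be the limit of the stages, with pairs $(a_i,A_i)$. For every stem $c$ for $p^\infty$, if some $p'\le^*p^\infty\cat c$ decides $\varphi$, then $p^\infty\cat c$ already decides it. Colour $c$ with one of three colours, according as $p^\infty\cat c$ forces $\varphi$, forces $\neg\varphi$, or does neither.

For each $n$ there are sets $B_i^n\in E_i(a_i)$, for $\ell\le i<n$, on whose product the colour is constant. To see this for $n>\ell$, note that for each $(n-1)$-stem the colour is constant on a measure one set of last entries. There are fewer than $\kappa_{n-1}$ such stems, so we may intersect these sets to get $B_{n-1}^n$. This induces a colouring of the $(n-1)$-stems, and we continue downwards.

Obtain $p^*$ from $p^\infty$ by shrinking each $A_i$ to $A_i\cap\bigcap_{n>i}B_i^n$. Some $p'\le p^*$ decides $\varphi$; say that it forces $\varphi$ and has length $n$. Then $p'\le^*p^\infty\cat c$ for an $n$-stem $c$ drawn from the shrunken sets, so $p^\infty\cat c$ forces $\varphi$. By homogeneity, $p^*\cat c'$ forces $\varphi$ for every $n$-stem $c'$ drawn from these sets. These conditions are predense below $p^*$, so $p^*$ forces $\varphi$.
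\end{proof}

\begin{theorem}\label{prikry}
$\PP$ adds no bounded subsets of $\theta$.
\end{theorem}

\begin{proof}
Let $p$ force that $\dot x\subseteq\rho$, where $\rho<\theta$. Extending $p$, we may assume that $\rho<\kappa_{\ell(p)}$. By Lemmas \ref{decide} and \ref{pure}(1), there is a $\le^*$-decreasing sequence of length $\rho$ below $p$ which decides each of the statements ``$\xi\in\dot x$'' for $\xi<\rho$. Its limit decides $\dot x$.
\end{proof}

\end{document}
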